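\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\wt}{\widetilde}
\newcommand{\El}{\mathsf{El}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\pair}{\mathsf{pair}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\ty}{\mathsf{ty}}
\newcommand{\tm}{\mathsf{tm}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{The resizing rules in the simplicial model:\\ soundness for terminating types}
\author{Claude}
\date{Autonomous unpublished manuscript}

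\begin{document}
\maketitle

\begin{abstract}
We construct an interpretation in Kan complexes of the terminating types of univalent type theory with Voevodsky's resizing rules. The $\beta$- and $\eta$-rules are judgmental, and a resized type is literally the original type.

We then show that a statement without resizing holds in the simplicial model whenever it has a proof, possibly with resizing, all of whose types terminate. The proof term itself need not terminate. In particular, no such proof yields a contradiction.
\end{abstract}

\tableofcontents

\section{Introduction}

The resizing rules were proposed by Voevodsky in \cite{Bergen}. The first of them places every proposition in the lowest universe, and the second does the same for the type of propositions. They were meant to justify the impredicative constructions of truncations and quotients in his library of univalent mathematics.

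The simplicial model \cite{KL} obtains its dependent products from a $(P,\wt P)$-structure on a universal Kan fibration, by the construction of \cite{Pi}. It satisfies excluded middle \cite{LEM}, and therefore the resizing \emph{axioms}, which only ask for an equivalent small type. It does not satisfy the \emph{rules}, because a large contractible Kan complex is not isomorphic to a small one. The consistency of the rules is recorded as an open problem in \cite{Escardo}. Uemura's cubical assemblies \cite{Assemblies} have an impredicative univalent universe, but propositional resizing fails for it. We know of no soundness theorem for the rules in the presence of univalence and of the usual judgmental equalities.

The main result of this paper is Construction \ref{constr}. It assigns a Kan fibration to every terminating type, in such a way that convertible types receive the same fibration. Termination (Definition \ref{steps}) is a hereditary form of strong normalization of an annotated expression. When it holds, a finite computation certifies it.

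From this we deduce Theorem \ref{main}: \emph{a proof with resizing whose types terminate is sound for the simplicial model.} The theorem covers every rule that declares a type small when that type is essentially small in the model. The evidence for smallness is invisible to conversion, as in Voevodsky's formulation.

We do not settle the consistency of the unrestricted rules, and we do not claim that all types terminate. The first rule makes the type of contractible types one of its own elements, which is the setting of Girard's paradox. What we show is that any contradiction must use a non-terminating \emph{type}. We have not checked the hypothesis for any existing library.

Deriving coherence from normalization is an old idea. Curien \cite{Curien} used it to repair Seely's interpretation in locally cartesian closed categories. For equations that hold up to homotopy, the closest works are those of Bocquet \cite{Bocquet} and Uemura \cite{Uemura}. They treat a whole theory at once, and Uemura's proof normalizes its initial model. Our induction is on individual expressions, so the rest of the theory need not normalize.

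We pair cells as in Brown's collapsing schemes \cite{Brown}, and we attach interval coordinates to substitutions in the manner of Boardman and Vogt \cite{BV}. The termination order resembles that of Dowek, Huet and Werner \cite{DHW}. Universes are presented in the style of Coquand \cite{Coquand}.

We work in ZFC with inaccessible cardinals $\kappa_0<\kappa_1<\dots<\kappa_\omega<\kappa$. As in \cite{Pi}, a Problem specifies an object and a Construction produces it.

\section{Type theories with size rules}

The levels are the ordinals $i\le\omega$. The \emph{expressions} are the types and the terms
\begin{align*}
A,B&::=U_i\mid \El_i(a)\mid \Pi y{:}A.B\mid \Sigma y{:}A.B,\\
a,b,f,q,h&::=y\mid c\mid \lambda_F y.b\mid \app_F(f,a)\mid \pair_F(a,b)\\
&\qquad\mid \fst_F(q)\mid \snd_F(q)\mid \code_\sigma(A,h).
\end{align*}
The letter $F$ always denotes $\Pi y{:}A.B$ or $\Sigma y{:}A.B$, as appropriate, and $B[a]$ denotes substitution. Each constant $c$ has a closed type $C$. A \emph{size rule} $\sigma=(i,H,S)$ consists of a level, a closed type $H$, and a type $S$ in the context $x{:}H$. It says that $S[h]$ belongs to $U_i$ whenever $h:H$. We call $\lambda,\pair,\code$ \emph{introductions} and $\app,\fst,\snd,\El$ \emph{eliminations}.

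The \emph{erasure} $|t|$ deletes the subscripts $F$ and replaces $\code_\sigma(A,h)$ by $\code_i|A|$. Erased expressions reduce by the rules
\[
\begin{array}{ll}
(\beta)&(\lambda y.b)\,a\to b[a],\quad \fst\langle a,b\rangle\to a,\quad \snd\langle a,b\rangle\to b,\quad \El_i(\code_iA)\to A,\\
(\eta)&\lambda y.f\,y\to f\ \ (y\notin f),\quad \langle\fst\,q,\snd\,q\rangle\to q,\quad \code_i(\El_i a)\to a,\\
(\iota)&e\,z_1\cdots z_m\,(k\,z_{m+1}\cdots z_n)\to R.
\end{array}
\]
In $(\iota)$ the $z_j$ are distinct variables. The eliminators $e$ and the constructors $k$ form disjoint sets of constants with fixed arities, and each pair $(e,k)$ has at most one rule.

The only critical pairs are between $\beta$ and $\eta$, and they are trivial. By Newman's lemma, a strongly normalizing $|t|$ has a unique normal form $\nf(t)$. We write $t\equiv t'$ when both erasures are strongly normalizing and have the same normal form. Whenever the two substituted expressions have strongly normalizing erasures,
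\begin{equation}\label{subst}
u\equiv u'\ \text{ and }\ a\equiv a'\quad\text{imply}\quad u[a]\equiv u'[a'],
\end{equation}
since both reduce to $\nf(u)[\nf(a)]$.

\begin{definition}\label{typing}
An expression is \emph{well typed} in a context if its subexpressions are well typed and it satisfies the relevant condition below. Variables and constants have their declared types.
\[
\begin{array}{l|l|l}
t&\text{condition}&\type(t)\\\hline
\El_i(a)&\type(a)\equiv U_i&\\
\lambda_Fy.b&\type(b)\equiv B&F\\
\app_F(f,a)&\type(f)\equiv F,\ \type(a)\equiv A&B[a]\\
\pair_F(a,b)&\type(a)\equiv A,\ \type(b)\equiv B[a]&F\\
\fst_F(q)&\type(q)\equiv F&A\\
\snd_F(q)&\type(q)\equiv F&B[\fst_F(q)]\\
\code_\sigma(A,h)&\type(h)\equiv H,\ A\equiv S[h]&U_i
\end{array}
\]
\end{definition}

Thus a well-typed term records a derivation. The maps $\El_i$ and $\code_i$ are mutually inverse, and $\sigma$ and $h$ are erased. So the elements of $U_i$ are identified with certain types, as in a universe \`a la Russell. A derivation of a typed judgmental equality also gives $\equiv$, provided the expressions in it have strongly normalizing erasures.

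\begin{definition}\label{signature}
A \emph{signature} consists of constants, size rules and $\iota$-rules. Some size rules are designated \emph{plain}, and an expression is plain if it uses only these. All the types $C,H,S$ are required to be plain and well typed. The last argument of an eliminator has a declared type $\El_\omega(d\cdots)$, where the constant $d$ is not an eliminator.

Each $\iota$-rule comes with a typed form. This consists of a closed type $H$ and terms $l=\app_F(l_1,l_2)$ and $r$ of convertible types in the context $x{:}H$, all plain and well typed, such that $|l|\to|r|$ is an instance of the rule. We call $F,l_1,l_2,B[l_2],r$ its \emph{constituents}.

Here $H$ is the iterated $\Sigma$-type of the independent arguments of the rule. For a redex $t$, let $h(t)$ be the tuple of these arguments. We require that $h(l)\equiv x$. If $t$ is well typed and terminating (Definition \ref{steps}), we also require that $h(t)$ be well typed of type $H$, and that $l[h(t)]$ have the same arguments and outer annotation as $t$ up to $\equiv$.
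\end{definition}

\begin{example}\label{UF}
Univalent type theory is presented with $U_\omega$ as its sort of types. Identity types, $0$, $1$, $+$, $\mathbb N$ and $W$-types are given by constants with their usual $\iota$-rules. For instance, the independent arguments of
\[J\,A\,a\,Q\,d\,b\,(\mathsf{refl}\,A'\,a')\to d\]
are $A,a,Q,d$, and typing forces the others. Function extensionality, univalence of each $U_i$ and excluded middle are constants without rules. The plain size rules express cumulativity, $U_j:U_i$ for $j<i$, and closure of $U_i$ under the type formers.

The resizing rules are the following further size rules:
\[
\begin{array}{llll}
(R_0)&\text{level }i,&H=\Sigma X{:}U_\omega.\Sigma Y{:}U_i.\,\El Y\simeq\El X,&S=\El(\fst\,x);\\
(R_1)&\text{level }0,&H=\Sigma X{:}U_\omega.\,\mathsf{isaprop}(\El X),&S=\El(\fst\,x);\\
(R_2)&\text{level }0,&H=1,&S=\Sigma X{:}U_j.\,\mathsf{isaprop}(\El X).
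\end{array}
\]
\end{example}

\begin{definition}\label{steps}
A \emph{step} from an expression $t$ leads to one of the following:
\begin{enumerate}
\item an immediate subexpression, annotations and evidence included;
\item the result of contracting a $\beta$- or $\iota$-redex in $t$, where an $\iota$-redex $s$ contracts to $r[h(s)]$;
\item $\type(t)$, if $t$ is a term other than a variable;
\item $B[a]$ if $t=\pair_F(a,b)$; $\fst_F(q)$ if $t=\snd_F(q)$; and $H$, $S$ or $S[h]$ if $t=\code_\sigma(A,h)$;
\item $H$, $h(t)$, $u$ or $u[h(t)]$, if $t$ is an $\iota$-redex and $u$ is a constituent of its rule.
\end{enumerate}
The expression $t$ is \emph{terminating} if it admits no infinite sequence of steps, and every expression reachable from it has a strongly normalizing erasure. Its \emph{height} is then the maximal number of steps.

A well-typed term is \emph{tame} if the types of its context, and all types appearing in Definition \ref{typing} for it and its subterms, are terminating.
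\end{definition}

Steps are preserved by substitution. From now on, contexts consist of well-typed terminating types.

\begin{lemma}\label{SR}
Substituting a well-typed terminating term for a variable of convertible type preserves typing, provided the resulting context and expression terminate. A step from a well-typed terminating expression leads to a well-typed one. A contraction preserves the normal forms of the expression and of its type.
\end{lemma}
\begin{proof}
Each typing condition compares declared types or types reachable by steps. Their substitution instances terminate, so (\ref{subst}) proves the first assertion. This also settles the steps other than contractions.

For a $\beta$-redex of a function or a pair, the two annotations have the same normal form. Hence so do their components $A$ and $B$, and we apply the first assertion and (\ref{subst}). The case of $\El_i(\code)$ is immediate. For an $\iota$-redex $t$ we use Definition \ref{signature}: both $|t|$ and $|r[h(t)]|$ reduce to $R$ instantiated at the normal forms of the arguments. Finally, by (\ref{subst}), a contraction inside an expression does not change the normal forms compared in the enclosing conditions.
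\end{proof}

\begin{definition}
A \emph{cell} is a class or a node. Its entries are erased normal forms. A \emph{class} is a symbol $\ty(A)$ or $\tm(a:A)$. A \emph{node} is a symbol
\[\app(f,a;F),\qquad \fst(q;F),\qquad \snd(q;F),\qquad \El_i(a).\]
The \emph{input} of a node is $\tm(f:F)$, $\tm(q:F)$ or $\tm(a:U_i)$. Its \emph{output} is the class of the normalized result, with its type. A node records its output, and a $\snd$-node also records that of the corresponding $\fst$-node.

The \emph{generic nodes} of a class of $\Pi$-, $\Sigma$- or universe type are, respectively, $\app(f,y;F)$ with a new variable $y{:}A$, the two projections, and $\El_i(a)$.

A \emph{spine} is a variable or a constant, called its head, followed by eliminations. A class $\tm(n:T)$ is \emph{neutral} if $n$ is a spine and $T$ is the type computed for it from the declared type of its head by substitution and normalization. A class $\ty(\El_i n)$ is neutral if $\tm(n:U_i)$ is. A neutral class other than a head has a \emph{producing node}, namely its last elimination.
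\end{definition}

Taking normal forms assigns a class to every well-typed terminating expression, and a node to every such elimination.

\begin{lemma}\label{shape}
Let $t$ be well typed, terminating and without $\beta$- or $\iota$-redexes.
\begin{enumerate}
\item If $t$ is an elimination, then it is a spine, its class is neutral, and its node is the producing node of that class.
\item If $t$ is an introduction with neutral class, then its body, its two components, or its type argument have neutral classes. Their producing nodes are the generic nodes of the class of $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) by induction. By typing, an introduction in principal position would give a redex, so $t$ is a spine. The last argument of an eliminator cannot be an introduction, because of its type. It is therefore a spine and keeps its shape under normalization. So normalizing the arguments of $t$ creates no redex. Its type is the computed one by (\ref{subst}).

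In (2), $\nf(t)$ is a spine $n$, so it arises by an $\eta$-step at the root. The components have normal forms $n\,y$, or $\fst\,n$ and $\snd\,n$, or $\El_i n$. Their types are the computed ones because that of $n$ is.
\end{proof}

\section{From terminating types to Kan complexes -- the cells}

We use the following facts about Voevodsky's model \cite[Sections 2 and 3]{KL}. There is a Kan fibration $p:\wt V\to V$ with Kan base, weakly universal for $\kappa$-small Kan fibrations. It has a $(P,\wt P)$-structure, a $\Sigma$-structure, and structures for the inductive types of Example \ref{UF}. In particular, sections of a product correspond naturally and bijectively to sections of the family, and sections of a sum to pairs.

The $\kappa_i$-small fibrations form a Kan subcomplex $V_i\subset V$, closed under these structures. We identify $V_i$ with the fibre of $p$ over a vertex $u_i$. The fibration $p$ and its restriction to $V_i$ are univalent. Hence $V_i\to V$ is a weak equivalence onto the union $V_i'$ of the components whose fibres are equivalent to $\kappa_i$-small complexes.

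These structures define, by recursion on annotated expressions as in \cite{Streicher}, the usual partial interpretation $\sem t$ of plain expressions. It interprets $\El_i$ by the inclusion $V_i\subset V$ and $\code_i$ by its partial inverse.

\begin{definition}
A signature is \emph{valid} if:
\begin{enumerate}
\item each constant is given a vertex $\sem c$ of $\wt V$ over $\sem C$;
\item $\sem l=\sem r$ for each $\iota$-rule;
\item for each size rule, $\sem S$ maps the complex $\sem H$ into $V_i'$, and into $V_i$ if the rule is plain.
\end{enumerate}
\end{definition}

Example \ref{UF} is valid. For its plain part this is the content of \cite{KL,LEM}. The fibres of $\sem S$ are equivalent to $\kappa_i$-small complexes for $(R_0)$, are empty or contractible for $(R_1)$, and are equivalent to two points for $(R_2)$. We now fix a valid signature.

An \emph{environment} is a context in which some declarations $y{:}A$ carry a definition, written $y{:}A:=a$. The other variables are \emph{free}. An \emph{instance} of an expression is obtained by choosing a set of defined variables and substituting their definitions recursively.

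\begin{definition}
An $n$-dimensional \emph{point} consists of:
\begin{enumerate}
\item an environment of erased normal forms and a cell over it, such that all instances of their entries are strongly normalizing;
\item a \emph{value} $\rho_y\in\wt V_n$ for every variable;
\item a \emph{time} $\tau_y\in(\Delta^1)_n$ for every defined variable.
\end{enumerate}
Points are taken up to renaming and reordering of declarations. We consider four moves.
\begin{itemize}
\item[(M1)] Delete a variable that occurs neither in the cell nor in another declaration.
\item[(M2)] Suppose that $y{:}A:=y'$, where the variable $y'$ has the same declared type and value as $y$ and occurs nowhere else. Delete $y$ and replace it by $y'$. If $y'$ is defined, give it the time $\min(\tau_y,\tau_{y'})$.
\item[(M3)] If $\tau_y$ is constantly $1$, substitute the definition of $y$, delete $y$, and normalize.
\item[(M4)] If $\tau_y$ is constantly $0$, make $y$ free.
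\end{itemize}
Simplicial operators preserve moves. The points modulo moves therefore form a simplicial set $X$.
\end{definition}

\begin{lemma}\label{irreducible}
Every simplex of $X$ has a unique irreducible representative.
\end{lemma}
\begin{proof}
A move decreases the number of variables plus the number of definitions. So it suffices to prove local confluence. Moves on different variables commute; for two moves (M3) this uses uniqueness of normal forms. If (M1) and another move both apply to $y$, further moves (M1) join the results.

It remains to compare (M2) on $(y,y')$ with another move involving $y$ or $y'$. The move (M3) on either variable has the same result as (M2), since $\min(1,\tau)=\tau$. After (M4) on either variable, both sides reduce to the point with a single free variable in place of the two, since $\min(0,\tau)=0$. Two overlapping moves (M2) are joined by associativity of $\min$.
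\end{proof}

We shall construct a simplicial map $v$ on a subcomplex $D\subset X$. It sends type classes to $V$, term classes to $\wt V$, and nodes to spaces of paths. Once an $n$-dimensional point $z$ is fixed, we write $v(A)$, $v(a)$, and so on for the values obtained by changing its cell. We regard them as maps out of $\Delta^n$.

Let $\Delta^n.A$ be the pullback of $p$ along $v(A)$, and let $B$ depend on $y{:}A$. The \emph{family} of $B$ is the map $\Delta^n.A\to V$ obtained by adjoining a free variable $y$ with varying value. The \emph{typing path} of $(B,a)$ is the map $\Delta^n\times\Delta^1\to V$ obtained by adjoining $y{:}A:=a$ with value $v(a)$ and varying time. By (M4) and (M3), it runs from the family evaluated at $v(a)$ to $v(B[a])$.

\begin{definition}
The pair $(D,v)$ is a \emph{partial interpretation} if, at each irreducible point of $D$, all points mentioned in the relevant condition below lie in $D$ and the condition holds.
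\begin{itemize}
\item[(C1)] $v(U_i)=u_i$, and $v(F)$ is the product or the sum of the family of $B$.
\item[(C2)] The value of $\tm(a:A)$ lies over $v(A)$. The neutral class of a variable $y$ has value $\rho_y$, and that of a constant $c$ has value $\sem c$.
\item[(C3)] The value of a node is a path ending at the value of its output, as follows.
\begin{itemize}
\item For $\app(f,a;F)$, it lies over the typing path of $(B,a)$ and starts at $v(f)$ applied to $v(a)$.
\item For $\fst(q;F)$, it is a path $\gamma$ in the fibre over $v(A)$, starting at the first component of $v(q)$.
\item For $\snd(q;F)$, it has two segments and starts at the second component of $v(q)$. The segments lie over the image of $\gamma$ under the family of $B$, and over the typing path of $(B,\fst\,q)$.
\item For $\El_i(a)$, it is a path in $V$ starting at $v(a)\in V_i$.
\end{itemize}
\end{itemize}
\end{definition}

A move carries the points mentioned in (C1), (C3) and the first sentence of (C2) to equivalent points. So these conditions may be read at any representative for which the mentioned points exist.

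\begin{lemma}\label{lift}
Suppose the values involved are given compatibly over $\partial\Delta^n$, and the types, families and typing paths are given over $\Delta^n$.
\begin{enumerate}
\item A node and its output extend over $\Delta^n$, if the other values in (C3) are given there.
\item A class and its generic nodes extend, if their outputs are given over $\Delta^n$ (over $\Delta^n.A$ for a product). For a class of type $U_i$ we assume that the output lies in $V_i'$.
\item A term class with contractible type extends. So does a node whose output has contractible type, if all other values in (C3) are given.
\item An $\app$-node given over $\Delta^n\times\{0\}\cup\partial\Delta^n\times\Delta^1$ extends over $\Delta^n\times\Delta^1$, if all other values in (C3) are given there.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is relative path lifting for $p$, or the Kan property of $V$.

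For (2), lift the paths backwards from the outputs. For a product, their starting points form a section of the family, and hence a section of the product. For a sum, lift $\gamma$ first and then the two segments, and pair the starting points. For a universe, the endpoint map $V_i\times_VV^{\Delta^1}\to V_i'$ is a fibration and a weak equivalence, so it lifts against $\partial\Delta^n\subset\Delta^n$.

In (3) the relevant pullback of $p$ is a trivial fibration. In (4) we lift against $p$ the pushout-product of an anodyne inclusion with $\partial\Delta^1\subset\Delta^1$.
\end{proof}

\section{From terminating types to Kan complexes -- the construction}

\begin{definition}
A \emph{witness} $(E;t)$ is a well-typed annotated environment together with a well-typed expression, such that all instances of $t$ and of the entries of $E$ terminate. Definitions are not unfolded in checking the typing. The \emph{weight} of a witness is the multiset of the heights of these instances, with one instance for each entry and each set of preceding defined variables.
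\end{definition}

Weights are well ordered by the multiset order. By Lemma \ref{SR}, the following are witnesses of smaller weight than $(E;t)$.
\begin{itemize}
\item[(W1)] A type or a definition from $E$, over the preceding declarations.
\item[(W2)] The two \emph{faces} at a defined variable, obtained by substituting it or by making it free.
\item[(W3)] A well-typed $(E,E';t')$, if every instance with respect to $E'$ of $t'$ and of the entries of $E'$ is a variable of $E'$ or is reachable from $t$ in at least one step.
\end{itemize}
In (W1) and (W2) the weight is a proper submultiset. In (W3) the instances of $t$ are replaced by expressions of smaller height, because substitution preserves steps.

Once the classes of the witnesses (W1) are interpreted, we can define the \emph{parameter space} $P_E$. It consists of the values and times such that $\rho_y$ lies over $v(A)$ for each free $y{:}A$, and $\rho_y=v(a)$ for each $y{:}A:=a$. Thus $P_{E,y:A}\to P_E$ is a pullback of $p$, and $P_{E,y:A:=a}\cong P_E\times\Delta^1$. A cell over the normal form of $E$ determines a map $P_E\to X$.

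A simplex of $P_E$ is \emph{interior} if none of its times is constant. A minimum of non-constant times is non-constant. So at an interior simplex only (M1) and (M2) are needed to reach the irreducible representative, and the cell changes only by renaming.

A \emph{redex node} is a node $\app(f,a;F)$ of one of two kinds.
\begin{itemize}
\item Its input is not neutral. We let $g$ be the generic node $\app(f,y;F)$, and put $K=A$ and $d=a$.
\item Its input is neutral and $f\,a$ is an $\iota$-redex. We let $g$ be the node formed from the constituents of the rule, with $x$ renamed $y$. We let $K$ and $d$ be the normal forms of $H$ and of the tuple of independent arguments.
\end{itemize}
In both cases the node is $g[d]$. Its \emph{prism} is the cell $g$ in the environment extended by $y{:}K:=d$, where $y$ has value $v(d)$. The end of the prism at time $1$ is the node itself. We call a point of a redex node \emph{generic} if, after all moves (M1), the move (M2) applies to this new declaration. For an annotated redex $\app_F(\lambda y.b,a)$ we form the prism by the first formula, whether or not the input is neutral.

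We say that $(E;t)$ is \emph{treated} if the following cells lie in $D$ over the whole of $P_E$, or over its extension by the new variable:
\begin{itemize}
\item the class of $t$;
\item its node, if $t$ is an elimination;
\item the generic nodes of its class, if $t$ is an introduction;
\item its prism, if $t$ is an application that is a $\beta$- or $\iota$-redex.
\end{itemize}

\begin{problem}
To construct a partial interpretation that treats every witness, and in which the class of $t$ has the value $\sem t$ for every plain witness $(E;t)$.
\end{problem}

\begin{construction}\label{constr}
We enlarge $D$ by transfinite recursion, taking unions at limits. In the first stage we treat the plain witnesses, and in the second stage the others. Within each stage we proceed by increasing weight. The smaller witnesses used for a plain witness are plain. In the first stage all paths of nodes will be constant; we verify this at the end.

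\medskip\noindent\emph{The invariant.}
A point of a term class is \emph{trivial} if the pullback of $p$ along its type is an isomorphism (in the first stage) or a trivial fibration (in the second stage). A point of a type class is never trivial. A node is trivial if its output is. We need this notion because erased evidence may use a variable of an empty type: $\lambda y.f\,y$ can be well typed when $f$ is not.

We form three kinds of \emph{groups} of irreducible points of the same dimension.
\begin{itemize}
\item[(G1)] A point of a neutral class other than a head, with its producing node.
\item[(G2)] A point of a non-neutral term class, with its generic nodes. For a product, the new variable takes all values over $v(A)$.
\item[(G3)] A non-generic point of a redex node, with the points of its prism at non-constant times.
\end{itemize}
The same moves (M1) and (M2) apply to all members of a group. For (G1), the computed types only mention variables of the spine and of the declaration of its head. For (G2), the new variable is free and its type is part of $F$. For (G3), the only additional move that could apply is the one excluded by non-genericity.

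The groups are pairwise disjoint. A producing node has neutral input and is not an $\iota$-redex. The other nodes are distinguished by whether they are non-generic, generic in a free variable, or generic in a defined variable. Each member determines the first point of its group: take the output, take the input, or set the time to $1$.

We maintain the following invariant.
\begin{quote}
$(*)$ A group (G2) that meets $D$ lies in $D$. A group (G1) or (G3) that contains a non-trivial point of $D$ lies in $D$.
\end{quote}
It survives the change of stage, since the notion of triviality becomes weaker.

A missing trivial point of a node, or of a neutral class other than a head, can be added by Lemma \ref{lift}(3) once its faces and the points in its condition are in $D$. This preserves $(*)$. We call it \emph{trivial filling}.

We also add the node $g$ of each $\iota$-rule over $P_{x:H}$, with constant paths. We do so in the first stage, as soon as its constituents and $(x{:}H,y{:}A:=l_2;B)$ are treated witnesses. This is possible because $\sem l=\sem r$. These points belong to no group, and they are added before any redex of the rule is considered.

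\medskip\noindent\emph{Finding a spine.}
We shall use the following assertion.
\begin{quote}
$(\dagger)$ Let $(E;t)$ be a witness whose predecessors are treated. Suppose that $t$ has no $\beta$- or $\iota$-redexes and that its class is neutral and non-trivial at $\rho\in P_E$. Then $t$ has a spine subexpression $s$ with the same class, under binders $E'$, such that $\rho$ lifts to $P_{E,E'}$.
\end{quote}
We prove this by induction, using Lemma \ref{shape}. If $t$ is a spine, take $s=t$. Otherwise it suffices to find a spine for a component of $t$ and take its principal argument. For a code, the component is a type and is never trivial.

For a pair, if both components were trivial then the sum would be trivial. Here we use the typing path, which is constant in the first stage.

For an abstraction, the body is non-trivial at some simplex of $\Delta^n.A$, since otherwise the product would be trivial. By the Kan condition this simplex is a face of one lying over a surjection $\theta:[m]\to[n]$, and the latter is also non-trivial. Apply the induction hypothesis there, and restrict along a section of $\theta$. This proves $(\dagger)$.

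\medskip\noindent\emph{The recursion step.}
Let $(E;t)$ be the next witness. If a proper subexpression of $t$ is a redex, contract it. The new witness is smaller and its cells include those of $(E;t)$, so there is nothing to do. We therefore assume that there is no such redex.

Over a simplex of $P_E$ that is not interior, (M3) or (M4) and (\ref{subst}) identify the required points with those of a face (W2). They are already in $D$. We treat the interior simplices $\rho:\Delta^n\to P_E$ one at a time, by increasing dimension. All required types, families and typing paths come from witnesses (W1) and (W3), as do the classes of the subexpressions of $t$.

If the point $z$ under consideration is not in $D$, then it is non-degenerate, because its faces are in $D$. Its degeneracies $\theta^*z$ are then distinct. So adding the groups over them attaches the simplices in Lemma \ref{lift} freely along the part already given. Any solution of the lifting problem therefore extends $v$.

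\smallskip\noindent\emph{Case 1: $t$ is a variable, a constant, a universe, a product or a sum.}
Conditions (C1) and (C2) prescribe the value, naturally in $\rho$, and the prescription depends only on the simplex of $X$. For a constant we use $v(C)=\sem C$. The prescription agrees with the old values. For a variable $y$ with $\tau_y=1$ this is the definition of $P_E$. At any other point of a variable, the irreducible representative is again a variable of value $\rho_y$.

\smallskip\noindent\emph{Case 2: $t$ is an elimination and not a redex.}
By Lemma \ref{shape}, its class and its node form a group (G1). At a trivial point we use trivial filling. Otherwise, by $(*)$, either both points are in $D$ or neither is, and we apply Lemma \ref{lift}(1). For $t=\snd_F(q)$, the path $\gamma$ comes from the smaller witness $(E;\fst_F(q))$.

\smallskip\noindent\emph{Case 3: $t$ is an introduction with non-neutral class.}
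The outputs of the generic nodes are the classes of the components of $t$. By $(*)$, the group (G2) lies in $D$ or misses it. In the second case we apply Lemma \ref{lift}(2).

For $t=\code_\sigma(A,h)$ we must check that $v(A)$ lies in $V_i'$. The witness $(E,x{:}H:=h;S)$ is smaller. At time $1$ its value is $v(A)$. At time $0$ it reduces by (M4) and (M1) to the plain witness $(x{:}H;S)$, so its value is $\sem S(v(h))$. This lies in $V_i'$ by validity, and $V_i'$ is a union of components.

\smallskip\noindent\emph{Case 4: $t$ is an introduction with neutral class.}
If the class is a head, it is the class of a smaller witness and lies in $D$. Otherwise $(\dagger)$ and (M1) show that its non-trivial points lie in $D$, and we add the others by trivial filling.

Next apply $(\dagger)$ to the components of $t$. By Lemma \ref{shape}, the nodes of the spines obtained are the generic nodes of $t$. So the non-trivial points of these nodes lie in $D$. We fill the trivial ones, taking $\fst$ before $\snd$.

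\smallskip\noindent\emph{Case 5: $t$ is a projection of a pair, or $\El_i$ of a code.}
Its node is a generic node of its principal argument, and its class is the output of that node. Both lie in $D$.

\smallskip\noindent\emph{Case 6: $t=\app_F(\lambda y.b,a)$, or $t$ is an $\iota$-redex.}
It suffices to add the prism, since its end at time $1$ is the node of $t$. All other points in (C3) for the prism are in $D$. For a $\beta$-redex they come from the abstraction and from $y$, $b$ and $B$ over $E,y{:}A:=a$. Its typing path reduces to the last of these by (M1) and (M2). For an $\iota$-redex they come from the constituents over $E,x{:}H:=h(t)$, and from $B$ over $E,x{:}H:=h(t),y{:}A:=l_2$.

The end at time $0$ is also in $D$. It is the generic node of the abstraction, or the node of the $\iota$-rule. We add trivial points of the prism by trivial filling. Triviality is constant along the prism, so we may suppose that the prism over $\rho$ is non-trivial. There are three possibilities.

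(a) \emph{The abstraction has neutral class.} Apply $(\dagger)$ to $(E,y{:}A:=a;b)$ at each non-trivial simplex of the prism. It gives a treated spine whose node is $g$. So these points are already in $D$.

In the remaining possibilities, the node of $t$ at $\rho$ is a point $z$ of a redex node.

(b) \emph{The point $z$ is not generic.} If $z\in D$, its prism lies in $D$ by $(*)$. Otherwise consider the simplices of $\Delta^n\times\Delta^1$ outside $\Delta^n\times\{0\}\cup\partial\Delta^n\times\Delta^1$. They correspond bijectively to the members of the groups (G3) over $z$ and its degeneracies. None of them is in $D$, by $(*)$. We add them by Lemma \ref{lift}(4).

(c) \emph{The point $z$ is generic.} Then $d$ is a variable $y'$. If $y'$ is free, (M2) identifies the whole prism with its end at time $0$.

If $y':=d'$ is defined, (M2) identifies the points of the prism with points of the prism of $g[d']$. The latter is the prism of the face of $(E;t)$ that substitutes $y'$. It remains to find a simplex of $P_E$ with $\tau_{y'}=1$ that otherwise agrees with $\rho$ on the variables surviving (M1) in $z$.

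Deform $\tau_{y'}$ to $1$ by $\max(\tau_{y'},s)$, keeping the other times fixed, and go through $E$ in order. A surviving variable keeps its value, because by genericity its declaration does not depend on $y'$. For any other free variable, lift the path of its type. The value of any other defined variable is determined. The end of this deformation is the required simplex, so the prism lies in $D$.

\medskip\noindent\emph{The first stage.}
Assume that all paths chosen so far are constant, and that all earlier witnesses have their usual values. These values do not depend on times, so all typing paths in the current step are constant.

We may then choose constant paths in Lemma \ref{lift}(1) and (2). For a code this uses $v(A)=\sem S(v(h))\in V_i$, which holds because $\sigma$ is plain. In Lemma \ref{lift}(4), the two endpoints of the node are independent of time and equal at time $0$, so we may again choose constant paths. A trivial filling of a node is unique and constant.

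With constant paths, (C1)--(C3) express the value of $t$ through the values of its subexpressions by exactly the clauses defining $\sem t$. Hence $\sem t$ is defined and equals this value. This completes the construction.
\end{construction}

\section{From terminating types to Kan complexes -- the soundness}

\begin{theorem}\label{main}
Fix a valid signature. Construction \ref{constr} assigns a Kan complex $P_\Gamma$ to every terminating context $\Gamma$, and a map $v(A):P_\Gamma\to V$ to every well-typed terminating type $A$ over $\Gamma$. These have the following properties.
\begin{enumerate}
\item Convertible types receive the same map. Context extension, products and sums are interpreted by the corresponding structures on $p$.
\item If $\Gamma$ and $A$ are plain, then $v(A)=\sem A$.
\item If a tame term $t$ has $\type(t)\equiv A$, then the pullback of $p$ along $v(A)$ has a section.
\end{enumerate}
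\end{theorem}
\begin{proof}
The pair $(\Gamma;A)$ is a witness. Its class depends only on normal forms, so (1) follows from (C1) and the definition of $P_\Gamma$. Part (2) is part of the construction.

We prove (3) by induction on $t$, using (1) at each conversion. Variables and constants have their assigned values. For a code, any constant section of $V_i$ will do. For an abstraction we use the section of its body, and for a first projection we project.

There remain $\app_F(f,a)$, $\pair_F(a,b)$ and $\snd_F(q)$. If $y$ does not occur in $B$, its family is independent of $y$ by (M1). We then apply, pair or project the sections given by induction.

Suppose that $y$ occurs in $B$. In the first two cases, $a$ is a subexpression of the terminating type $B[a]$. So $(\Gamma;a)$ and $(\Gamma,y{:}A:=a;B)$ are witnesses, which provide $v(a)$ and the typing path. For the application, evaluate the section for $f$ at $v(a)$ and transport along this path. For the pair, transport the section for $b$ backwards and pair it with $v(a)$.

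In the third case, $\fst_F(q)$ terminates for the same reason, and so does $q$. Transport the second component of $v(q)$ along the image of $\gamma$, and then along the typing path of $(B,\fst_F(q))$.
\end{proof}

\begin{corollary}
Consider univalent type theory with excluded middle and the resizing rules $(R_0)$, $(R_1)$ and $(R_2)$. If a closed terminating type formed without resizing has a tame proof, then it is inhabited in the simplicial model. In particular, the empty type has no tame proof.
\end{corollary}
\begin{proof}
The signature of Example \ref{UF} is valid. Apply Theorem \ref{main}(2) and (3), and note that $\sem 0$ is empty.
\end{proof}

\end{document}
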